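\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Db}{\overline{\mathcal{D}}}
\newcommand{\Bd}{\mathrm{Bd}(\mathcal{D})}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}[1]{\left\updownarrow #1\right\updownarrow}

\begin{document}
\begin{frontmatter}
\title{A short proof of the continuity of the probabilistic representation of a multivalued Neumann--Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $X^{t,x}$ be a diffusion reflected in a bounded domain, $A^{t,x}$ its boundary local time, and $Y^{t,x}$ the solution of
\[
-dY_s+\partial\varphi(Y_s)ds+\partial\psi(Y_s)dA_s\ni f(s,X_s,Y_s)ds+g(s,X_s,Y_s)dA_s-Z_sdW_s
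\]
with $Y_T=h(X_T)$. Maticiuc and R\u{a}\c{s}canu showed by a compactness method that $u(t,x):=Y^{t,x}_t$ is continuous. We deduce their theorem from It\^o's formula, an integration by parts and an elementary inequality for the Moreau envelope of $\psi$. The Lipschitz condition which they impose on $g$ is not needed.
\end{abstract}
\end{frontmatter}

\textbf{Keywords or phrases:} Feynman--Kac formula; Backward stochastic variational inequalities; Boundary local time; Moreau envelope.

\section{Introduction}

Backward stochastic differential equations extend the Feynman--Kac formula to semilinear partial differential equations \cite{PP}. Nonlinear Neumann conditions entered this theory with Pardoux \& Zhang \cite{PZ}, who added to the backward equation an integral against the local time of a reflected diffusion. Maticiuc \& R\u{a}\c{s}canu \cite{MR10} then treated the multivalued problem (written here backward in time)
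\[
\left\{
\begin{array}{ll}
-\dfrac{\partial u}{\partial t}-\mathcal{L}_tu+\partial\varphi(u)\ni f(t,x,u), & t<T,\ x\in\mathcal{D},\medskip\\
\dfrac{\partial u}{\partial n}+\partial\psi(u)\ni g(t,x,u), & t<T,\ x\in\Bd,\medskip\\
u(T,x)=h(x), & x\in\Db,
\end{array}
\right.
\]
where $\varphi,\psi$ are convex and $\mathcal{L}_tv=\frac12\mathrm{Tr}[\sigma\sigma^*D^2v]+\langle b,\nabla v\rangle$. To identify $u(t,x):=Y^{t,x}_t$ as its viscosity solution one must know that $u$ is continuous. The obstacle is that nearby starting points give local times which are close uniformly, but need not be close in total variation.

Continuity was established in \cite[Theorem 2]{MR16}. That proof uses tightness in the S--topology of \cite{Ja} and a Skorohod representation, and identifies the limit through variational inequalities for c\`adl\`ag processes. Pardoux \& R\u{a}\c{s}canu \cite{PR17} later proposed a shorter route, which also lets $f$ depend on $Z$: they compare two solutions directly, on the original probability space. However, the arXiv version of \cite{PR17} removes the terms containing $\partial\psi$ by a monotonicity inequality which can fail when the two local times differ (see Section \ref{s:comments}). For $\varphi=\psi=0$, Lipschitz data and smooth $g$, Li \& Tang \cite[Appendix]{LT} had handled the difference of the local times by integrating by parts. Stability under uniform convergence of the increasing process, again without subdifferentials, is also studied in \cite{DGMZ}.

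Our purpose is to give an elementary proof of the theorem of \cite{MR16}, with a general $\psi$. As in \cite{LT,PR17}, we apply It\^o's formula to the squared distance between two solutions. The main observation is that, thanks to the Moreau envelope of $\psi$, \emph{all} the boundary terms are bounded, up to harmless errors, by a single integral
\[
\int_0^T\Phi(r,X_r,Y_r,X^n_r,Y^n_r)\,d(A^n_r-A_r),
\]
where $\Phi$ is a continuous function on a compact set. One may then replace $\Phi$ by a polynomial and integrate by parts in the manner of Li \& Tang. To stay on a compact set we use a bounded weight, a device of Lions \& Sznitman \cite{LS}, instead of the customary $e^{\mu A}$. No tightness, change of probability space or approximating equation is involved.

Section \ref{s:prel} fixes the setting, and Section \ref{s:main} contains the theorem and its proof. The three short lemmas used there are proved in Section \ref{s:annex}. Section \ref{s:comments} gives two examples concerning the earlier papers.

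\section{Preliminaries}\label{s:prel}

The setting is that of \cite{MR16}. Fix $T>0$ and a $d$--dimensional Brownian motion $W$. Let $(\mathcal{F}^t_s)_s$ be the completed filtration of the increments of $W$ after time $t$. Martingales and adapted processes refer to $\mathcal{F}_s:=\mathcal{F}^0_s$. We write $\|\cdot\|_T$ for the supremum norm and $\tv{\cdot}_T$ for the total variation on $[0,T]$, and $[M]$ for the sum of the quadratic variations of the coordinates of $M$.

The domain $\mathcal{D}=\{\ell<0\}\subset\R^d$ is bounded and connected, with $\ell\in C^3_b(\R^d)$ and $|\nabla\ell|=1$ on $\Bd=\{\ell=0\}$. We use the following assumptions.

\begin{itemize}
\item[(H1)] The coefficients $b,\sigma$ are continuous on $[0,T]\times\R^d$ and Lipschitz in $x$, uniformly in time. The $\R^m$--valued functions $f$, $g$, $h$ are continuous on $[0,T]\times\Db\times\R^m$, $[0,T]\times\Bd\times\R^m$ and $\Db$, respectively.
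\item[(H2)] There are $\beta\in\R$ and $\gamma\ge0$ such that both $q=f$ and $q=g$ satisfy
\[
\langle y-y',q(r,x,y)-q(r,x,y')\rangle\le\beta|y-y'|^2,\qquad|q(r,x,y)|\le\gamma(1+|y|).
\]
\item[(H3)] The functions $\varphi,\psi:\R^m\to[0,+\infty]$ are convex and lower semicontinuous, and $\varphi(0)=\psi(0)=0$.
\end{itemize}
By Tietze's theorem we extend $g$ continuously to $[0,T]\times\Db\times\R^m$. We shall apply (H2) to $g$ only at boundary points.

For $(t,x)\in[0,T]\times\Db$ we consider $\mathcal{F}^t_s$--progressively measurable processes $(X,A,Y,Z,U,V)$ on $[0,T]$, marked by a superscript $t,x$ when necessary. Here $X,A,Y$ are continuous, $X$ takes values in $\Db$, $A$ is nondecreasing, $Z,U,V$ vanish on $[0,t)$, and almost surely
\begin{equation}\label{system}
\begin{array}{ll}
(a)&\displaystyle X_s=x+\int_t^{s\vee t}\big[b(r,X_r)dr+\sigma(r,X_r)dW_r-\nabla\ell(X_r)dA_r\big],\medskip\\
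(b)&\displaystyle A_s=\int_t^{s\vee t}\mathbf{1}_{\{X_r\in\Bd\}}dA_r,\medskip\\
(c)&\displaystyle Y_s=h(X_T)+\int_s^TF_rdr+\int_s^TG_rdA_r-\int_s^TZ_rdW_r,\medskip\\
(d)&U_r\in\partial\varphi(Y_r)\ \ dr\text{--a.e. on }[t,T],\qquad V_r\in\partial\psi(Y_r)\ \ dA_r\text{--a.e.},
\end{array}
\end{equation}
where
\[
F_r:=\mathbf{1}_{[t,T]}(r)\big(f(r,X_r,Y_r)-U_r\big),\qquad G_r:=g(r,X_r,Y_r)-V_r.
\]

We start from the same two well-posedness results as \cite{MR16} and \cite{PR17}.

\smallskip
\emph{The forward equation} (\cite[Theorem 3.1]{LS}, \cite[Proposition 4.55 and Corollary 4.56]{PR14}). Under (H1), equations (\ref{system}--$a,b$) have a unique solution, and
\begin{equation}\label{forward}
(t,x)\mapsto(X^{t,x},A^{t,x})\in L^2\big(\Omega;C([0,T];\R^{d+1})\big)\quad\text{is continuous}.
\end{equation}
In particular, $\sup_{t,x}\E|A^{t,x}_T|^2<\infty$.

\smallskip
\emph{The backward equation} (\cite[Theorem 9]{MR10}, as recalled in \cite[Section 2]{MR16}; see also \cite[Theorem 5.69]{PR14}). Suppose in addition that $\varphi\circ h$ and $\psi\circ h$ are bounded (on this point see Section \ref{s:comments}), and that the Moreau envelopes of $\varphi$ and $\psi$ satisfy, for all $\eps>0$ and all values of the arguments,
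\[
\langle\nabla\varphi_\eps,\nabla\psi_\eps\rangle\ge0,\quad
\langle\nabla\varphi_\eps,g\rangle\le\langle\nabla\psi_\eps,g\rangle^+,\quad
\langle\nabla\psi_\eps,f\rangle\le\langle\nabla\varphi_\eps,f\rangle^+.
\]
Then (\ref{system}--$c,d$) has a solution for every $(t,x)$, and
\begin{equation}\label{apriori}
\sup_{t,x}\E\Big[\|Y^{t,x}\|_T^2+\int_0^T\big(|Z^{t,x}_r|^2+|U^{t,x}_r|^2\big)dr+\int_0^T|V^{t,x}_r|^2dA^{t,x}_r\Big]<\infty.
\end{equation}
These additional conditions play no other role below.

\smallskip
Finally, It\^o's formula and (\ref{system}--$b$) give
\begin{equation}\label{ell}
d\ell(X_r)=a_rdr+\langle\theta_r,dW_r\rangle-dA_r,\qquad|a_r|\le c,\quad|\theta_r|\le c,
\end{equation}
where $a_r=\mathbf{1}_{[t,T]}(r)\mathcal{L}_r\ell(X_r)$, $\theta_r=\mathbf{1}_{[t,T]}(r)\sigma^*(r,X_r)\nabla\ell(X_r)$, and the constant $c$ does not depend on $(t,x)$.

\section{Main result}\label{s:main}

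The process $Y^{t,x}$ is constant on $[0,t]$ and $\mathcal{F}^t_t$ is trivial, so
\[
u(t,x):=Y^{t,x}_t=Y^{t,x}_0
\]
is deterministic.

\begin{theorem}\label{main}
Assume (H1)--(H3), and let $u$ be defined by solutions of (\ref{system}) which satisfy (\ref{apriori}). Then $u:[0,T]\times\Db\to\R^m$ is continuous.
\end{theorem}

\begin{remark}
The function $u$ of \cite{MR16} is defined by such a family of solutions, so Theorem \ref{main} contains \cite[Theorem 2]{MR16}. We need neither that $g$ be Lipschitz, nor that the domains of $\varphi$ and $\psi$ have interior points.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\kappa:=\max\{\beta,2\gamma\}$ and let $w_r=w(r,X^{t,x}_r)$ be the corresponding bounded weight from Lemma \ref{weight}. The letter $C$ denotes constants which are independent of the starting points and of the parameter $\eps$ introduced in Step 2.

\medskip
\noindent\textit{Step 1. The processes $Y^{t,x}$ are uniformly bounded.}

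By (H3) and (\ref{system}--$d$) we have $\langle Y_r,U_r\rangle\ge0$, $dr$--a.e., and $\langle Y_r,V_r\rangle\ge0$, $dA_r$--a.e. The growth condition in (H2) therefore gives
\[
\langle Y_r,F_rdr+G_rdA_r\rangle\le(\gamma+\kappa|Y_r|^2)(dr+dA_r).
\]
Applying Lemma \ref{weight} to $\Delta=Y$ and conditioning on $\mathcal{F}_s$, we get
\[
|Y_s|^2\le C\,\E\big[1+A_T-A_s\,\big|\,\mathcal{F}_s\big].
\]
By (\ref{ell}), $\E[A_T-A_s\,|\,\mathcal{F}_s]\le2\sup_{\Db}|\ell|+cT$. Since $Y$ is continuous, there is a constant $R$ such that $\|Y^{t,x}\|_T\le R$ a.s., for every $(t,x)$. Together with (\ref{forward}) and (\ref{apriori}), this implies
\begin{equation}\label{drift}
\E\int_0^T|F_r|^2dr+\E\int_0^T|G_r|dA_r\le C.
\end{equation}

\medskip
\noindent\textit{Step 2. Comparison of two solutions.}

Let $(t_n,x_n)\to(t,x)$. The solution starting from $(t_n,x_n)$ carries a superscript $n$, and the one starting from $(t,x)$ carries none. Put $\Delta:=Y^n-Y$, so that $|\Delta|\le2R$, and
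\[
\delta_n:=|h(X^n_T)-h(X_T)|+\sum_{q\in\{f,g\}}\ \sup_{r\le T}|q(r,X^n_r,Y^n_r)-q(r,X_r,Y^n_r)|.
\]
The variables $\delta_n$ are uniformly bounded. They tend to $0$ in probability, by (\ref{forward}) and uniform continuity on compact sets. Hence $\delta_n\to0$ in $L^2$.

Let $I_n$ be the closed interval with endpoints $t$ and $t_n$. To the left of $I_n$ we have $F^n=F=0$. To the right of $I_n$ we can use (H2) and the monotonicity of $\partial\varphi$. Thus
\begin{equation}\label{interior}
\langle\Delta_r,F^n_r-F_r\rangle\le\kappa|\Delta_r|^2+2R\delta_n+2R\,\mathbf{1}_{I_n}(r)|F^n_r-F_r|,\qquad dr\text{--a.e.}
\end{equation}

For the boundary terms, fix $\eps>0$, let $\psi_\eps$ be the Moreau envelope of $\psi$, and set
\[
\Psi^n_r:=\langle\Delta_r,g(r,X^n_r,Y^n_r)\rangle+\psi_\eps(Y_r)-\psi_\eps(Y^n_r).
\]
Lemma \ref{convex}, with $(y,v,y')=(Y^n_r,V^n_r,Y_r)$, gives
\begin{equation}\label{bd1}
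\langle\Delta_r,G^n_r\rangle\le\Psi^n_r+\tfrac{\eps}{2}|V^n_r|^2,\qquad dA^n_r\text{--a.e.}
\end{equation}
With $(y,v,y')=(Y_r,V_r,Y^n_r)$ it gives
\begin{equation}\label{bd2}
\begin{aligned}
-\langle\Delta_r,G_r\rangle&\le-\Psi^n_r+\tfrac{\eps}{2}|V_r|^2+\langle\Delta_r,g(r,X^n_r,Y^n_r)-g(r,X_r,Y_r)\rangle\\
&\le-\Psi^n_r+\tfrac{\eps}{2}|V_r|^2+\kappa|\Delta_r|^2+2R\delta_n,\qquad dA_r\text{--a.e.},
\end{aligned}
\end{equation}
where (H2) applies because $X_r\in\Bd$, $dA_r$--a.e.

Now use Lemma \ref{weight} at $s=0$, with $\zeta=Z^n-Z$ and
\[
dK_r=(F^n_r-F_r)dr+G^n_rdA^n_r-G_rdA_r,
\]
and insert (\ref{interior})--(\ref{bd2}). The terms $\kappa|\Delta_r|^2$ cancel, and $|\Delta_T|^2\le2R\delta_n$. We take expectations, bounding the integral over $I_n$ by the Cauchy--Schwarz inequality and (\ref{drift}), and the terms with $V,V^n$ by (\ref{apriori}). The result is
\begin{equation}\label{key}
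\begin{aligned}
|u(t_n,x_n)-u(t,x)|^2\le{}&C\,\E\big[\delta_n(1+A_T)\big]+C|t_n-t|^{1/2}+C\eps\\
&+2\,\E\int_0^Tw_r\Psi^n_r\,d(A^n_r-A_r).
\end{aligned}
\end{equation}

\medskip
\noindent\textit{Step 3. Letting $n\to\infty$ and then $\eps\to0$.}

The first two terms on the right of (\ref{key}) tend to $0$. In the last term, $w_r\Psi^n_r=\Phi(S^n_r)$, where $S^n_r:=(r,X_r,Y_r,X^n_r,Y^n_r)$ and
\[
\Phi(r,z,y,z',y'):=w(r,z)\big[\langle y'-y,g(r,z',y')\rangle+\psi_\eps(y)-\psi_\eps(y')\big]
\]
is continuous and independent of $n$. By Step 1, the semimartingales $S^n$ take their values in a fixed compact set. By (\ref{system})--(\ref{apriori}) and (\ref{drift}), the total variations of their finite variation parts and the quadratic variations of their martingale parts are bounded in $L^1$. So the last term tends to $0$ by Lemma \ref{HB}, and
\[
\limsup_{n\to\infty}|u(t_n,x_n)-u(t,x)|^2\le C\eps.
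\]
Since $\eps>0$ is arbitrary, the theorem follows.
\end{proof}

\section{Annexes}\label{s:annex}

\subsection{It\^o's formula with a bounded weight}

Given $\kappa\ge0$, and with $c$ as in (\ref{ell}), define
\[
\lambda:=2\kappa(1+c)+4\kappa^2c^2,\qquad w(r,z):=\exp\big(\lambda r-2\kappa\ell(z)\big).
\]
On $[0,T]\times\Db$ the function $w$ is bounded and $w\ge1$.

\begin{lemma}\label{weight}
Let $(X,A)=(X^{t,x},A^{t,x})$ and $w_r:=w(r,X_r)$. Let $\Delta$ be a continuous $\R^m$--valued semimartingale with $d\Delta_r=-dK_r+\zeta_rdW_r$, where $K$ has finite variation and $\E\big[\|\Delta\|_T^2+\int_0^T|\zeta_r|^2dr\big]<\infty$. Then there is a martingale $N$ such that, for $s\in[0,T]$,
\[
|\Delta_s|^2+N_T-N_s\le w_T|\Delta_T|^2+2\int_s^Tw_r\big[\langle\Delta_r,dK_r\rangle-\kappa|\Delta_r|^2(dr+dA_r)\big].
\]
\end{lemma}

\begin{proof}
By (\ref{ell}) and It\^o's formula,
\[
d\big(w_r|\Delta_r|^2\big)=w_r\big[-2\langle\Delta_r,dK_r\rangle+2\kappa|\Delta_r|^2dA_r+\eta_rdr\big]+dN_r,
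\]
where $dN_r=2w_r\langle\zeta_r^*\Delta_r-\kappa|\Delta_r|^2\theta_r,dW_r\rangle$ and
\[
\eta_r=|\zeta_r|^2-4\kappa\langle\Delta_r,\zeta_r\theta_r\rangle+\big(\lambda-2\kappa a_r+2\kappa^2|\theta_r|^2\big)|\Delta_r|^2.
\]
As $4\kappa\langle\Delta_r,\zeta_r\theta_r\rangle\le|\zeta_r|^2+4\kappa^2c^2|\Delta_r|^2$, we have $\eta_r\ge2\kappa|\Delta_r|^2$. Integrating over $[s,T]$ and using $w_s\ge1$ gives the inequality. Moreover, $[N]_T^{1/2}\le C\big(\|\Delta\|_T^2+\int_0^T|\zeta_r|^2dr\big)$ is integrable, so $N$ is a martingale.
\end{proof}

\subsection{A Helly--Bray type lemma}

The next lemma takes the place of the limit theorems for the S--topology in \cite[Lemma 3.3]{BC} and \cite[Section 4]{MR16}.

\begin{lemma}\label{HB}
Let $A^n,A$ be continuous adapted nondecreasing processes starting from $0$, with $\E A_T^2<\infty$ and $\E\|A^n-A\|_T^2\to0$. Let $S^n$ be continuous semimartingales with values in a compact set $\mathcal{K}\subset\R^k$, with finite variation parts $B^n$ and local martingale parts $M^n$. If $\Lambda_n:=\tv{B^n}_T+[M^n]_T$ is bounded in $L^1$, then for every continuous $\Phi:\mathcal{K}\to\R$,
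\[
J_n(\Phi):=\int_0^T\Phi(S^n_r)\,d(A^n_r-A_r)\longrightarrow0\quad\text{in }L^1.
\]
\end{lemma}

\begin{proof}
We have $|J_n(\Phi)|\le(A^n_T+A_T)\sup_{\mathcal{K}}|\Phi|$, and $A^n_T+A_T$ is bounded in $L^2$. By the Weierstrass theorem we may thus assume that $\Phi$ is a polynomial, and by uniform integrability it suffices to prove convergence in probability.

It\^o's formula decomposes $\Phi(S^n)$ as $\Phi(S^n_0)+\tilde B^n+\tilde M^n$, with $\tv{\tilde B^n}_T+[\tilde M^n]_T\le C_\Phi\Lambda_n$. Put $\alpha^n:=A^n-A$ and integrate by parts:
\[
J_n(\Phi)=\Phi(S^n_T)\alpha^n_T-\int_0^T\alpha^n_rd\tilde B^n_r-\int_0^T\alpha^n_rd\tilde M^n_r.
\]
The first two terms are bounded in absolute value by $C_\Phi\|\alpha^n\|_T(1+\Lambda_n)$. The quadratic variation of the third is at most $C_\Phi\|\alpha^n\|_T^2\Lambda_n$. Both bounds tend to $0$ in probability, and therefore so do all three terms.
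\end{proof}

\subsection{Convex functions}

For $\psi$ as in (H3) and $\eps>0$, the Moreau envelope \cite{Mo} is
\[
\psi_\eps(y):=\inf_{z\in\R^m}\Big\{\psi(z)+\frac{1}{2\eps}|y-z|^2\Big\}.
\]
It is convex and finite on $\R^m$, hence continuous, and $\psi_\eps\le\psi$.

\begin{lemma}\label{convex}
If $v\in\partial\psi(y)$, then for all $y'\in\R^m$,
\[
\langle v,y'-y\rangle\le\psi_\eps(y')-\psi_\eps(y)+\frac{\eps}{2}|v|^2.
\]
\end{lemma}

\begin{proof}
For every $z\in\R^m$,
\[
\langle v,y'-y\rangle=\langle v,z-y\rangle+\langle v,y'-z\rangle\le\psi(z)-\psi(y)+\frac{1}{2\eps}|y'-z|^2+\frac{\eps}{2}|v|^2.
\]
Take the infimum over $z$ and use $\psi(y)\ge\psi_\eps(y)$.
\end{proof}

\section{Comments}\label{s:comments}

The proof above does not depend on this section. In both examples $d=m=1$, $\mathcal{D}=(-1,1)$, and $\sigma,f,g,\varphi$ are zero.

\smallskip
\noindent\textit{1. The terms containing $\partial\psi$ cannot be discarded.} Inequality (16) in the arXiv version of \cite{PR17} asserts, when $\varphi=0$, that solutions with different starting points satisfy $\langle Y-Y',V\,dA-V'dA'\rangle\ge0$. Take $T=1$, $b=1$, $h=1$ and $\psi(y)=y^2/2$. The starting point $(0,1)$ gives $A_r=r$ and $Y_r=V_r=e^{r-1}$. The starting point $(0,0)$ gives $A'=0$ and $Y'=1$. The measure in question is then $(e^{r-1}-1)e^{r-1}dr$, which is negative. In our proof these terms are controlled by (\ref{bd1}) and (\ref{bd2}).

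\smallskip
\noindent\textit{2. The bound on $\psi\circ h$ in the existence theorem.} This bound is imposed on $\Db$ in \cite{PR17}, but is written only on $\Bd$ among the standing assumptions of \cite{MR10,MR16}. The latter form alone does not ensure that $u$ is defined. Take $T=2$, $b(r,x)=1-r$, $h(x)=1-x^2$, and $\psi=+\infty$ outside $\{0\}$. Starting from $(0,1)$ we have $dA_r=(1-r)^+dr$ and $X_2=1/2$. Then (\ref{system}--$d$) forces $Y=0$ on $[0,1]$, whereas (\ref{system}--$c$) with square integrable $Z$ gives $Y_1=3/4$. This concerns only the existence statement. Theorem \ref{main} makes no assumption on $\psi\circ h$, and it applies whenever the solutions described in \cite[Section 2]{MR16} exist.

\end{document}
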